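# Bottom Values of Discounted-Sum Automata: Transcendence and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discounted-sum automata express quantitative properties that are both safe and co-safe. Their top value is rational and can be computed in polynomial time. Their bottom value is the subject of two long-standing open problems on infinite words: whether some word has a value at most a threshold, and whether some word has exactly that value. We study both problems for every rational discount factor that is not the reciprocal of an integer.

First, we construct an automaton whose bottom value is transcendental, and prove that at this fixed, computable threshold both problems are $\Pi^0_1$-complete. This gives a dichotomy: bottom values are always rational, and can be compared with every computable threshold, exactly when the discount factor is the reciprocal of an integer.

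Second, we consider rational thresholds, for which our result is conditional. Both problems are $\Pi^0_1$-complete at threshold $0$ if the expansion of some rational number in the corresponding base contains all concatenations of two distinct words of equal length. One rational number with a dense orbit suffices.

## 1. Introduction

**Top and bottom values.** A discounted-sum automaton values a run with weights $x_0x_1\ldots$ by $\sum_t\lambda^tx_t$, and a word by the supremum over its runs [CDH10]. Boker, Henzinger, Mazzocchi, and Saraç [BHMS25] show that these automata are safe and co-safe: finite prefixes determine the value of a word up to any precision. They decide liveness, and whether an automaton is constant, by starting from its *top value*, the greatest value of a word. This value is rational and easy to compute.

The *bottom value*, the least value of a word, is the natural counterpart. It is the best guarantee that the automaton gives on all inputs. It is also the value of the game in which one player picks letters without seeing the state and the opponent picks transitions. The algorithms of [BHMS25] avoid it, because comparing it with a threshold is the universality problem, which has been open since the model was introduced.

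**The problems on infinite words.** Boker [Bok26] distinguishes six open universality and exact-value problems. Four of them are recursively enumerable and interreducible. The other two are co-recursively enumerable, and they are our subject. In our sign convention they read as follows, for a threshold $\nu$ and an input automaton $\mathcal A$.

- $\mathrm{NonUniv}(\nu)$: is there an infinite word $w$ with $\mathcal A(w)\le\nu$?
- $\mathrm{Exact}(\nu)$: is there an infinite word $w$ with $\mathcal A(w)=\nu$?

The target discounted-sum problem reduces to both [BHO15, Bok26].

A reduction to these problems must turn *non*-halting into the existence of a word. It is therefore not enough to let a word describe a computation. The word could repeat short computations, or prepare forever for a computation that it never starts. We have to *force* it to carry out longer and longer computations, using only finitely many states and conditions that are closed under limits.

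**Contributions and overview.** Call a rational $\lambda\in(0,1)$ *integral* if $1/\lambda\in\mathbb N$, and fix a nonintegral $\lambda$.

After the preliminaries (Section 2), we observe that a long interval of a word can encode a nonzero number much smaller than the discount at its end (Section 3). We use such numbers as deadlines, and as shares of a cost that decreases when it is split into more parts. This gives an automaton $\mathcal B$ whose optimal words must consist of ever longer periods, split into ever more blocks. Its bottom value $\nu_\lambda$ is transcendental (Theorem 4.5).

Next, we let each block carry one step of a two-counter machine. We obtain that $\mathrm{NonUniv}(\nu_\lambda)$ and $\mathrm{Exact}(\nu_\lambda)$ are $\Pi^0_1$-complete (Theorem 5.2), and a dichotomy for discount factors (Corollary 5.3). The threshold is computable and is described by a finite automaton. Indeed, a computable threshold can make $\mathrm{NonUniv}$ undecidable only if it is a bottom value (Proposition 2.1).

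Finally, we turn to rational thresholds, for which the two problems are usually posed. Here we fall short of an unconditional answer. We prove $\Pi^0_1$-completeness under a hypothesis on expansions in base $1/\lambda$ (Theorem 6.3). Almost every real number has the required property, but we need one rational number that has it. Table 1 summarizes the results.

| | $\lambda$ integral [BH14] | $\lambda$ nonintegral |
|---|---|---|
| Bottom value | rational | can be transcendental (Theorem 4.5) |
| Ultimately periodic optimal word | always exists | need not exist (Lemma 4.4) |
| $\mathrm{NonUniv}(\nu)$, $\nu$ computable | decidable | $\Pi^0_1$-complete for $\nu=\nu_\lambda$ (Theorem 5.2) |
| $\mathrm{NonUniv}(0)$, $\mathrm{Exact}(0)$ | decidable | $\Pi^0_1$-complete, conditionally (Theorem 6.3) |

*Table 1. Nondeterministic discounted-sum automata on infinite words.*

**Related work.** Boker and Henzinger [BH14] determinize automata with an integral discount factor and show that this fails for every other rational factor. Boker, Henzinger, and Otop [BHO15] relate discounted sums to expansions in a rational base and solve the target problem for finite and ultimately periodic words. Our divisibility arguments are of the kind used in these two papers. Boker and Hefetz [BH23] prove undecidability of containment when an automaton may use several discount factors.

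Three of our ingredients are standard. The carry rule in Lemma 3.1 is that of rational-base numeration [AFS08]. Small nonzero values of polynomials with bounded coefficients are studied as spectra of real numbers, see [FP18], and are classically obtained by the pigeonhole principle, as in Lemma 6.2. Letting each run check one condition of a counter machine is a familiar technique for weighted automata [ABK22, BH23]. To our knowledge, the forcing construction of Section 4 is new, and no irrational bottom value was known before.

## 2. Discounted-Sum Automata

We follow the conventions of [BHMS25]. An *automaton* has finitely many states, one initial state, rational transition weights, and a rational discount factor $\lambda\in(0,1)$. It is nondeterministic and total: every state has a transition on every letter. Positions in a word are numbered from $0$. A finite or infinite run with weights $x_0x_1\ldots$ has the value $\sum_t\lambda^tx_t$, and $\mathcal A(w)$ is the supremum of the values of the runs on $w$.

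The *bottom value* of $\mathcal A$ is $\bot_{\mathcal A}=\inf_{w\in\Sigma^\omega}\mathcal A(w)$. An infinite word with this value is *optimal*. In the problems $\mathrm{NonUniv}(\nu)$ and $\mathrm{Exact}(\nu)$, both $\lambda$ and $\nu$ are fixed. By shifting weights, all rational thresholds are equivalent to $0$.

We start with the consequences of safety and co-safety. The upper bound in the second item is due to [Bok26] for rational thresholds.

**Proposition 2.1.** *Let $\nu$ be a computable real number.*

1. *Every automaton has an optimal word, and its bottom value is computable to any precision.*
2. *The problems $\mathrm{NonUniv}(\nu)$ and $\mathrm{Exact}(\nu)$ are in $\Pi^0_1$.*
3. *If $\nu$ is not a bottom value, then $\mathrm{NonUniv}(\nu)$ is decidable.*

*Proof.* Let $W$ bound the absolute values of the weights, and let $\eta_n=W\lambda^n/(1-\lambda)$. By totality, $|\mathcal A(uw)-\mathcal A(u)|\le\eta_n$ for all $u\in\Sigma^n$ and $w\in\Sigma^\omega$. Hence $\mathcal A$ is continuous on the compact space $\Sigma^\omega$, and $\min_{u\in\Sigma^n}\mathcal A(u)$ is within $\eta_n$ of $\bot_{\mathcal A}$. This gives (1) and (3).

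By compactness, $\mathrm{NonUniv}(\nu)$ has no solution iff there is $n$ with $\mathcal A(u)-\nu>\eta_n$ for all $u\in\Sigma^n$. The same holds for $\mathrm{Exact}(\nu)$ with $|\mathcal A(u)-\nu|$. These conditions are semidecidable. ∎

We describe automata by the expressions that their runs compute. For example, a run that emits the weight $c$ at position $e$ adds $c\lambda^e$ to its value. The product and union constructions give automata for the pointwise sum and maximum of two automata.

Unless stated otherwise, from now on
$$\lambda=q/p,\qquad 2\le q<p,\qquad \gcd(p,q)=1 .$$
Note that $1/(1-\lambda)\le p$.

## 3. Subroutine: Writing Small Numbers

Our letters are tuples. Some components, called *tracks*, hold *digits*, which are integers of absolute value at most $pq+6$. If a track holds the digits $d_s,\ldots,d_e$ on an interval $I=[s,e]$, its *value* on $I$ is $\sum_{t\in I}d_t\lambda^t$. The *grain* of $I$ is
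$$g(I)=\frac{q^s}{p^e}=\frac{\lambda^e}{q^{\,e-s}} .$$

We first identify the values that an interval can hold.

**Lemma 3.1.** *Let $I=[s,e]$.*

1. *Every value on $I$ is an integer multiple of $g(I)$. It is a multiple of $p\,g(I)$ iff $p$ divides $d_e$.*
2. *Every integer multiple $x$ of $g(I)$ with $|x|\le6\lambda^s$ is a value on $I$.*

*Proof.* We have $\lambda^t/g(I)=q^{t-s}p^{e-t}$. So a value divided by $g(I)$ is an integer congruent to $d_eq^{e-s}$ modulo $p$, which gives (1).

For (2), the numbers $p^{e-s}$ and $q^{e-s}$ are coprime, so $x=\sum_{t\in I}d_t\lambda^t$ for some integers $d_t$. Using $p\lambda^t=q\lambda^{t-1}$ for $t=e,e-1,\ldots,s+1$, we make $0\le d_t<p$ for all $t>s$. Then $|d_s|\le6+(p-1)\lambda/(1-\lambda)\le6+pq$. ∎

**Example 3.2.** For $\lambda=2/3$, the digits $-1,0,1,2$ on $[0,3]$ have the value $1/27$. This is the grain of the interval, and it is eight times smaller than $\lambda^3$.

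We also need values that cannot be zero. The *adjusted value* of a track on $I$ is its value after replacing $d_e$ by $d_e+1$ whenever $p$ divides $d_e$. By Lemma 3.1, every adjusted value has absolute value at least $g(I)$. Conversely, $j\,g(I)$ is an adjusted value whenever $p\nmid j$ and $|j\,g(I)|\le6\lambda^s$. In particular, $g(I)$ is an adjusted value.

Since $q\ge2$, many consecutive intervals can all be fine-grained compared with the discount at the end of the last one.

**Lemma 3.3.** *For all $k\ge1$ and $\delta>0$, every sufficiently long interval $[S,E]$ can be partitioned into $k$ intervals of grain at most $\delta\lambda^E$. The required length depends only on $k$, $\delta$, and $\lambda$.*

*Proof.* Choose the lengths from right to left. If the intervals chosen so far have total length $h$, then a next interval of length $a$ has grain $\lambda^E\lambda^{-h}q^{1-a}$. This is at most $\delta\lambda^E$ for all large $a$. The leftmost interval takes all the remaining positions. ∎

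## 4. Transcendence of Bottom Values

In this section, we construct the automaton $\mathcal B$. Its value is a sum of *taxes* and *fines*. A tax is charged at the end of each period. It is smaller if the period ends later, and it can be reduced by splitting the period into more blocks. Fines prevent a word from avoiding taxes by never ending its period.

### 4.1. The automaton

Let $\kappa=\log p/\log(p/q)$, so that $\kappa>1$ and $\lambda^\kappa=1/p$. Fix an integer $m\ge2$ with
$$(\kappa-1)\kappa^{m-1}\ge7\kappa .$$
For example, $m=4$ works for $\lambda=2/3$. A letter consists of a *mark bit*, a *block bit*, and digits on the tracks $0,1,\ldots,m$.

**Periods and blocks.** The positions whose mark bit is set are the *marks* $e_1<e_2<\cdots$, and we put $e_0=-1$. Every $m$-th mark ends a period. That is, *period* $r\ge1$ is the interval $[S_r,E_r]$ with $S_r=e_{(r-1)m}+1$ and $E_r=e_{rm}$. We denote its length by $\ell_r$.

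A period is partitioned into $k_r\ge1$ *blocks*. A block ends at each position whose block bit is set, and at $E_r$.

**Taxes.** Let $z_1,\ldots,z_{k_r}$ be the adjusted values of track $0$ on the blocks of period $r$. We define
$$\mathrm{tax}_r=\max\Big(\max_j|z_j|,\ \ \lambda^{E_r}-\sum_jz_j,\ \ \sum_j|z_j|-\lambda^{E_r}\Big).$$

**Fines.** Let $y_0=1$. For $n=(r-1)m+i$ with $1\le i\le m$, the *timer* $y_n$ is the adjusted value of track $i$ on $[S_r,e_n]$. Each timer sets a deadline for the next mark:
$$\mathrm{fine}_n=\max\big(0,\ |y_n|-2p\,\lambda^{e_{n+1}}\big).$$
If $e_n$ is the last mark, we let $\mathrm{fine}_n=|y_n|$. Note that timers are nonzero, and that distinct timers use distinct digits.

**Lemma 4.1.** *There is an automaton $\mathcal B$ such that*
$$\mathcal B(w)=\sum_{r\ge1}\mathrm{tax}_r+\sum_{n\ge0}\mathrm{fine}_n$$
*whenever $w$ has infinitely many marks. If $w$ has exactly $N$ marks, then $\mathcal B(w)$ is at least the sum of $\mathrm{fine}_0,\ldots,\mathrm{fine}_N$ and the taxes of the completed periods.*

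*Proof.* The automaton counts the marks modulo $m$. When the interval of a timer $y_n$ begins, a run guesses $\sigma\in\{-1,0,1\}$. If $\sigma\ne0$, it adds $\sigma y_n$ digit by digit, and then emits $-2p$ at the mark $e_{n+1}$. For $y_0$, it emits $\sigma$ at position $0$. At most $m+1$ timers are in progress at any time.

When a period begins, the run also guesses one of the three expressions in its tax. For the first expression, it selects at most one block and a sign for that block. For the third, it guesses a sign at the start of every block.

All these guesses are independent, so the supremum over the runs is the sum of the maxima. If there are finitely many marks, a run can let the unfinished timers and the unfinished period contribute $0$. ∎

We define $\nu_\lambda=\bot_{\mathcal B}$.

### 4.2. Optimal words

We first bound the tax of a single period. This tax is the only term that depends on the block bits and on track $0$ within the period.

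**Lemma 4.2.** *Consider a period $[S,E]$.*

1. *If it has $k$ blocks $I_1,\ldots,I_k$, then $\mathrm{tax}\ge\lambda^E/(k+1)$ and $\sum_jg(I_j)\le\lambda^E+\mathrm{tax}$.*
2. *The blocks and track $0$ can be chosen so that $\mathrm{tax}\le\lambda^E$.*
3. *For every $h\ge1$, if the period is long enough, they can be chosen so that $\mathrm{tax}\le2\lambda^E/(h+1)$.*

*Proof.* For (1), the $k+1$ numbers $z_1,\ldots,z_k$ and $\lambda^E-\sum_jz_j$ add up to $\lambda^E$, and each is at most the tax. Moreover, $\sum_jg(I_j)\le\sum_j|z_j|\le\lambda^E+\mathrm{tax}$.

For (2), use one block and let $z_1$ be its grain, which lies in $(0,\lambda^E]$.

For (3), apply Lemma 3.3 with $h$ blocks and $\delta=1/(h(h+1))$. Of two consecutive multiples of $g(I_j)$, at least one is not a multiple of $p\,g(I_j)$. So we can choose each $z_j$ within $\delta\lambda^E$ of $\lambda^E/(h+1)$. Each expression in the tax is then at most $(1/(h+1)+h\delta)\lambda^E=2\lambda^E/(h+1)$. ∎

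Next, we show that a word can avoid all further fines while making its periods grow quickly.

**Lemma 4.3.** *Let $n\ge1$, and fix the marks $e_1,\ldots,e_n$. We can choose infinitely many further marks and the timers $y_n,y_{n+1},\ldots$ so that $\mathrm{fine}_{n'}=0$ for all $n'\ge n$. If $n=rm$, the choice also satisfies $\ell_{r+1}\ge7\kappa\,\ell_r$.*

*Proof.* Suppose the current timer has the interval $[S,e]$, of length $a$. Set the timer to the grain $\lambda^Sp^{1-a}$, and put the next mark at $e'=S-1+\lceil\kappa a\rceil$. Then $e'>e$, and
$$\lambda^{e'}\ge\lambda^{S+\kappa a}=\lambda^Sp^{-a}.$$
So the timer is at most $p\lambda^{e'}$, and its fine is $0$. Repeat this forever.

If $n=rm$, the first timer of period $r+1$ has an interval of length $\lceil\kappa\ell_r\rceil-\ell_r\ge(\kappa-1)\ell_r$. Each of the next $m-1$ marks multiplies this length by at least $\kappa$. Thus $\ell_{r+1}\ge(\kappa-1)\kappa^{m-1}\ell_r\ge7\kappa\,\ell_r$. ∎

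We can now describe all optimal words. Let
$$C_r=\sum_{r'\le r}\mathrm{tax}_{r'}+\sum_{n<rm}\mathrm{fine}_n$$
be the cost that is settled by the end of period $r$. It does not depend on the timer $y_{rm}$. It is an integer combination of $\lambda^0,\ldots,\lambda^{E_r}$, and hence an integer multiple of $p^{-E_r}$.

**Lemma 4.4.** *Every optimal word of $\mathcal B$ satisfies the following.*

1. *It has infinitely many marks.*
2. *$0<\nu_\lambda-C_r\le\lambda^{E_r}p^{-6\ell_r}$ for all $r$.*
3. *$\ell_{r+1}\ge3\ell_r$ for all $r$. In particular, the word is not ultimately periodic.*
4. *The grains of the blocks of period $r$ add up to at most $2\lambda^{E_r}$, and $k_r\to\infty$.*

*Proof.* Let $w$ be optimal.

(1) Suppose $w$ has exactly $N\ge0$ marks, so that $\mathrm{fine}_N=|y_N|>0$. Choose $t>e_N$ with $2p\lambda^t\le|y_N|$. We define a word $w'$ with the same first $N$ marks, the same timers $y_0,\ldots,y_N$, and the same taxes in the completed periods. Put $e_{N+1}=t$, continue by Lemma 4.3, and apply Lemma 4.2(2) to all the remaining periods.

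In $w'$, the term $\mathrm{fine}_N$ is smaller by $2p\lambda^t$, and all later fines vanish. The remaining periods end at distinct positions from $t$ onward, so their taxes add up to at most $\lambda^t/(1-\lambda)\le p\lambda^t$. By Lemma 4.1, $\mathcal B(w')\le\mathcal B(w)-p\lambda^t$, a contradiction.

(2) The difference is positive because $\mathrm{tax}_{r+1}>0$. For the upper bound, modify $w$ by Lemma 4.3 with $n=rm$, and apply Lemma 4.2(2) to all periods after period $r$. This preserves $C_r$. The remaining cost is at most
$$\frac{\lambda^{E_r+7\kappa\ell_r}}{1-\lambda}\le p\,\lambda^{E_r}p^{-7\ell_r}\le\lambda^{E_r}p^{-6\ell_r}.$$
Since $w$ is optimal, its own remaining cost is no greater.

(3) We have $k_{r+1}+1\le\ell_{r+1}+1\le p^{\ell_{r+1}}$ and $\lambda\ge1/p$. By Lemma 4.2(1),
$$\nu_\lambda-C_r\ge\mathrm{tax}_{r+1}\ge\frac{\lambda^{E_r+\ell_{r+1}}}{k_{r+1}+1}\ge\lambda^{E_r}p^{-2\ell_{r+1}}.$$
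Comparing with (2) gives $\ell_{r+1}\ge3\ell_r$.

(4) By optimality, $\mathrm{tax}_r$ is the least tax possible on the interval $[S_r,E_r]$. So $\mathrm{tax}_r\le\lambda^{E_r}$ by Lemma 4.2(2), and the bound on the grains follows from Lemma 4.2(1).

Now fix $h$. By (3) and Lemma 4.2(3), all large $r$ satisfy $\mathrm{tax}_r\le2\lambda^{E_r}/(h+1)$. By Lemma 4.2(1), they satisfy $k_r+1\ge(h+1)/2$. ∎

The costs $C_r$ approximate the bottom value too well for it to be algebraic.

**Theorem 4.5.** *For every nonintegral rational $\lambda\in(0,1)$, the bottom value $\nu_\lambda$ is transcendental.*

*Proof.* We use Roth's theorem [Rot55]: for a real algebraic $\alpha$, only finitely many fractions $a/b$ satisfy $0<|\alpha-a/b|\le b^{-3}$. (For rational $\alpha$ this is elementary.)

Take an optimal word. By Lemma 4.4(3), $E_r<\ell_1+\cdots+\ell_r\le2\ell_r$. So Lemma 4.4(2) gives
$$0<\nu_\lambda-C_r\le p^{-3E_r}.$$
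The numbers $C_r$ are strictly increasing, and the denominator of $C_r$ divides $p^{E_r}$. Hence $\nu_\lambda$ is not algebraic. ∎

## 5. Undecidability at a Fixed Threshold

A *two-counter machine* $M$ has transitions labeled $\mathrm{inc}\,c$, $\mathrm{dec}\,c$, or $\mathrm{zero}\,c$, for $c\in\{1,2\}$. A decrement is enabled when counter $c$ is positive, and a zero test when it is $0$. The halting state has no outgoing transition. Every other state has either one increment, or one decrement and one zero test of the same counter.

A *computation* is a finite sequence of transitions that are enabled in turn, starting from the initial state with both counters at $0$. If $M$ halts after $H$ steps, it has no computation of length $H+1$. Otherwise it has computations of every length. Non-halting is $\Pi^0_1$-complete [Min67].

### 5.1. Computations within a period

Consider a period $[S,E]$, and number its blocks $I_1,\ldots,I_k$ *from right to left*. We extend each letter by a transition of $M$ and by digits on two new tracks, $+$ and $-$. Let $\tau_j$ be the transition in the leftmost letter of $I_j$, and let $x_j^+$ and $x_j^-$ be the values of the new tracks on $I_j$.

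The period is *coherent* if $\tau_1$ starts in the initial state and each $\tau_{j+1}$ starts where $\tau_j$ ends. A deterministic finite automaton can verify this.

We measure the counters in the unit $U=4\lambda^E$, which $x_j^+$ and $x_j^-$ should approximate from above and below. For a counter $c$, define
$$H_j^c=\sum_{\substack{i<j\\ \tau_i:\ \mathrm{inc}\,c}}x_i^+-\sum_{\substack{i<j\\ \tau_i:\ \mathrm{dec}\,c}}x_i^-,\qquad
L_j^c=\sum_{\substack{i<j\\ \tau_i:\ \mathrm{inc}\,c}}x_i^--\sum_{\substack{i<j\\ \tau_i:\ \mathrm{dec}\,c}}x_i^+ .$$
The *checks* of block $I_j$ are the following numbers:

- (a) $U-x_j^+$ and $x_j^--U$;
- (b) $H_j^c-U/2$, if $\tau_j$ is a zero test of $c$;
- (c) $U/2-L_j^c$, if $\tau_j$ is a decrement of $c$.

Each check involves only $I_j$, the blocks to its right, and a constant weight at $E$. So a run can select a check at the leftmost letter of $I_j$ and finish computing it at $E$. This is why we number the blocks backward.

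**Lemma 5.1.** *Consider a period with blocks $I_1,\ldots,I_k$.*

1. *If it is coherent and all its checks are at most $0$, then $\tau_1\cdots\tau_k$ is a computation.*
2. *If $\tau_1\cdots\tau_k$ is a computation and $\sum_jg(I_j)\le2\lambda^E$, then the tracks $+$ and $-$ can be chosen so that all checks are at most $0$.*

*Proof.* Let $n_j^c$ be the number of increments minus the number of decrements of $c$ among $\tau_1,\ldots,\tau_{j-1}$.

(1) By (a), we have $x_i^-\le U\le x_i^+$ for all $i$, and so $L_j^c\le n_j^cU\le H_j^c$. Therefore (c) gives $n_j^c\ge1$ at every decrement of $c$. It follows that $n_j^c$ is never negative. Then (b) gives $n_j^c=0$ at every zero test of $c$. Hence all the transitions are enabled in turn.

(2) Let $x_j^+$ and $x_j^-$ be $U$ rounded up and down to multiples of $g(I_j)$. Both lie in $[0,6\lambda^E]$, so they are values on $I_j$ by Lemma 3.1. The checks (a) are at most $0$. Since the grains add up to at most $U/2$, we have
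$$H_j^c\le n_j^cU+U/2\qquad\text{and}\qquad L_j^c\ge n_j^cU-U/2 .$$
As $n_j^c=0$ at zero tests and $n_j^c\ge1$ at decrements, the checks (b) and (c) are at most $0$ as well. ∎

### 5.2. The reduction

Lemma 4.4(4) provides the two things that we need. Optimal words have enough blocks to reach any step of $M$, and their blocks are fine enough to simulate $M$ at no extra cost.

**Theorem 5.2.** *For every nonintegral rational $\lambda\in(0,1)$, the problems $\mathrm{NonUniv}(\nu_\lambda)$ and $\mathrm{Exact}(\nu_\lambda)$ are $\Pi^0_1$-complete.*

*Proof.* Membership follows from Proposition 2.1. Given $M$, extend the alphabet of $\mathcal B$ as in Section 5.1, and let $\mathcal P$ be the maximum of two automata.

- The first is deterministic. It emits $1$ when it finds that a period is incoherent, and $0$ otherwise.
- The second emits $0$, except that a run may select one check of one block and compute it.

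Then $\mathcal P\ge0$. On a word with infinitely many marks, $\mathcal P$ is $0$ iff all periods are coherent and all checks are at most $0$.

Let $\mathcal A=\mathcal B+\mathcal P$, where $\mathcal B$ ignores the new components. Since $\mathcal A\ge\nu_\lambda$ everywhere, the two problems agree on $\mathcal A$. Both ask for a word that is optimal for $\mathcal B$ and on which $\mathcal P$ is $0$.

Suppose $M$ does not halt. Take an optimal word of $\mathcal B$, and label the blocks of period $r$ by the first $k_r$ transitions of $M$. By Lemmas 4.4(4) and 5.1(2), we can fill the new tracks so that $\mathcal P$ is $0$.

Conversely, suppose such a word exists. By Lemmas 4.4 and 5.1(1), $M$ has a computation of length $k_r$ for every $r$, and $k_r\to\infty$. Hence $M$ does not halt. ∎

Together with determinization, this classifies the rational discount factors.

**Corollary 5.3.** *For every rational $\lambda\in(0,1)$, the following are equivalent for automata with discount factor $\lambda$.*

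1. *$\lambda$ is integral.*
2. *Every bottom value is rational.*
3. *Every bottom value is algebraic.*
4. *Every automaton has an ultimately periodic optimal word.*
5. *$\mathrm{NonUniv}(\nu)$ is decidable for every computable $\nu$.*

*Proof.* If $\lambda$ is integral, every automaton can be effectively determinized [BH14]. The bottom value of a deterministic automaton is minus the top value of the automaton with negated weights. It is therefore attained by an ultimately periodic word, and it is a rational number that can be computed exactly [CDH10]. This gives (2)–(5).

If $\lambda$ is nonintegral, then (2)–(5) fail by Theorem 4.5, Lemma 4.4(3), and Theorem 5.2. ∎

## 6. Rational Thresholds

In Section 5, the threshold forced the word to contain suitable periods. We now let the digits of a rational number supply them.

### 6.1. Rich expansions

The *greedy expansion* of $\xi\in[0,1)$ in base $\beta=1/\lambda$ is the sequence $u_0u_1\ldots$ defined by
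$$\xi_0=\xi,\qquad u_t=\lfloor\beta\xi_t\rfloor,\qquad \xi_{t+1}=\beta\xi_t-u_t .$$
The sequence $(\xi_t)$ is the *orbit* of $\xi$.

**Definition 6.1 (Richness).** A number $\xi\in[0,1)$ is *rich* when there are distinct words $v_0,v_1$ of equal length such that every word in $\{v_0,v_1\}^*$ occurs in its greedy expansion.

Every number whose orbit is dense in $[0,1]$ is rich. To see this, choose $h$ with $\lambda/(1-\lambda^h)<1$, and let $v_0=0^h$ and $v_1=10^{h-1}$. For $v\in\{v_0,v_1\}^*$, the sequence $v0^\omega$ is the greedy expansion of some $x$, because all its tails have value less than $1$. All numbers in some interval $[x,x+\varepsilon)$ then have expansions that begin with $v$, and a dense orbit enters this interval.

Almost every number has a dense orbit [Rén57]. We know of no rational number that has been proved rich in a nonintegral rational base. The question is of the same kind as Mahler's problem on the powers of $3/2$ [Mah68].

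### 6.2. Periods supplied by a sequence

If periods are given to us, their blocks may be too coarse for a simulation. The word must be excused in that case, but not in all cases. We arrange this with two extra bits per position.

Let $\Gamma=\{0,1\}^4$. The four bits of a letter are a *period bit*, a *block bit*, and bits $b$ and $b'$. A period ends at each position whose period bit is set, and periods are partitioned into blocks as before.

**Lemma 6.2.** *Given $M$, we can compute an alphabet $\Delta$ and an automaton $\mathcal T\ge0$ over $\Gamma\times\Delta$ with the following property. For every $\gamma\in\Gamma^\omega$ that contains all finite words over $\Gamma$ as factors, $M$ does not halt iff $\mathcal T(\gamma,\alpha)=0$ for some $\alpha\in\Delta^\omega$.*

*Proof.* We first associate a number $z(I)$ with each block $I=[s,e]$. Let $\theta=-1/(q+1)$. Starting from $Y_{s-1}=0$, define
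$$Y_t=Y_{t-1}/\lambda+a_t ,$$
where $a_t$ is the integer with $a_t\equiv b_t\pmod q$ and $Y_t\in[\theta,\theta+q]$. This integer is unique, because the denominator of $Y_t$ divides a power of $q$, so $Y_t$ is never an endpoint. Moreover, $|a_t|<p+q$, so $a_t$ is a digit, and
$$\sum_{i=s}^ta_i\lambda^i=\lambda^tY_t .\tag{$*$}$$
Define $a_t'$ and $Y_t'$ in the same way from $b'$, and let
$$z(I)=\sum_{t\in I}(a_t-a'_t)\lambda^t=\lambda^e(Y_e-Y'_e).$$

Call $I$ *trivial* if $b$ and $b'$ agree on it. Otherwise, let $t$ be their first difference. The digits agree before $t$, and $a_t-a_t'\equiv\pm1\pmod q$. So $z(I)\,p^e/q^t$ is an integer congruent to $\pm p^{e-t}$ modulo $q$, and it is therefore nonzero. As $z(I)$ is a multiple of the grain, every nontrivial block satisfies $|z(I)|\ge g(I)$.

*The automaton.* The sequence $\alpha$ supplies two tracks for $a$ and $a'$, the data of Section 5.1, a sign $\sigma_j$ in the leftmost letter of each block, and one of three *modes* in the leftmost letter of each period. We require that the tracks satisfy the congruences, and that the partial sums in $(*)$ lie in $\lambda^t[\theta,\theta+q]$ on both tracks. Depending on its mode, we also require one of the following for a period $[S,E]$:

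- (i) some block is trivial;
- (ii) $2\lambda^E-\sum_j\sigma_jz(I_j)\le0$;
- (iii) the period is coherent and all its checks are at most $0$.

Each requirement is either verified by a deterministic finite automaton, or says that an expression computed by a single run is at most $0$. For the partial sums, a run starts at the beginning of a block and stops at some position of that block. As in Theorem 5.2, we obtain $\mathcal T\ge0$ such that, if all periods are finite, $\mathcal T$ is $0$ exactly when all requirements hold. All periods of $\gamma$ are finite, since every letter occurs in $\gamma$ infinitely often.

*Suppose $M$ does not halt.* Supply the correct digits $a$ and $a'$. In each period, use mode (i) if some block is trivial, and mode (ii) if $\sum_j|z(I_j)|\ge2\lambda^E$. In the remaining case, $\sum_jg(I_j)\le\sum_j|z(I_j)|<2\lambda^E$. So mode (iii) is available by Lemma 5.1(2).

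*Suppose $M$ halts after $H$ steps.* Let $k=H+1$. A block of length $\ell$ admits $2^\ell$ choices of $b$, and all their final values $Y_e$ lie in an interval of length $q$. Hence some distinct $b$ and $b'$ give $|z(I)|\le\lambda^eq/(2^\ell-1)$.

Choosing the lengths from right to left as in Lemma 3.3, we obtain a period with $k$ nontrivial blocks and $|z(I_j)|\le\lambda^E/k$ for all $j$. These inequalities are preserved when the period is shifted, and $\gamma$ contains a copy of this period.

If $\mathcal T(\gamma,\alpha)=0$, then the digits $a$ and $a'$ in $\alpha$ are the correct ones. So modes (i) and (ii) fail in this period. By Lemma 5.1(1), mode (iii) gives a computation of length $H+1$, a contradiction. ∎

It remains to force the input to spell out the expansion of a rich number.

**Theorem 6.3.** *Let $\lambda\in(0,1)$ be a nonintegral rational. If some rational number is rich in base $1/\lambda$, then $\mathrm{NonUniv}(0)$ and $\mathrm{Exact}(0)$ are $\Pi^0_1$-complete.*

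*Proof.* Let $\xi$ be a rich rational number with expansion $u$, witnessed by words $v_0,v_1$ of length $h$.

There is a residue $o$ modulo $h$ such that every word in $\{v_0,v_1\}^*$ occurs in $u$ at a position congruent to $o$. Otherwise, we could concatenate one missing word for each residue, and the result would not occur at all. Replacing $\xi$ by the rational number $\xi_o$, we assume $o=0$.

Identify $\Gamma$ with $\{v_0,v_1\}^4$. Cut $u$ into groups of $4h$ digits, and decode each group into a letter of $\Gamma$, using a fixed letter for groups outside $\{v_0,v_1\}^4$. The resulting sequence $\gamma$ contains every finite word over $\Gamma$. Indeed, if $c$ encodes such a word, then $(cv_0)^4$ occurs at a multiple of $h$, and one of its copies of $c$ starts at a multiple of $4h$.

Given $M$, take $\mathcal T$ from Lemma 6.2 for the nonintegral discount factor $\lambda^{4h}$. The automaton $\mathcal A$ reads a sequence $u'$ over $\{0,\ldots,\lfloor\beta\rfloor\}$ together with a sequence over $\Delta$. It is the maximum of two automata.

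- The first decodes $u'$ and performs one transition of $\mathcal T$ at the last position of each group. Its value is $\lambda^{4h-1}$ times that of $\mathcal T$.
- The second guesses a position $n$ and computes either $-D_n$ or $D_n-\lambda^{n+1}$, where $D_n=\xi-\sum_{t\le n}u'_t\lambda^{t+1}$. Its runs that never choose $n$ have the values $\pm\lim_nD_n$.

If $u'=u$, then all runs of the second automaton have value at most $0$. Conversely, if they all do, then $D_n/\lambda^{n+1}\in[0,1]$ for every $n$. By induction this forces $u'=u$, unless some $\beta\xi_n$ is an integer. In that case $u$ would end in $0^\omega$, which contradicts richness.

Therefore $\mathcal A\ge0$, and $\mathcal A$ takes the value $0$ iff $\mathcal T(\gamma,\alpha)=0$ for some $\alpha$. By Lemma 6.2, this holds iff $M$ does not halt. Membership in $\Pi^0_1$ follows from Proposition 2.1. ∎

In particular, an algorithm for either problem at threshold $0$ would imply that no rational number has a dense orbit in base $1/\lambda$.

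## 7. Conclusions

We showed that the top and bottom values of discounted-sum automata behave very differently, although the automata are both safe and co-safe. For every nonintegral rational discount factor, the bottom value can be transcendental, and minimizing an automaton can force an unbounded computation. As a result, nonuniversality and exact value on infinite words are undecidable at a fixed threshold that is itself the bottom value of an automaton.

For rational thresholds, we reduced undecidability to the existence of one rich rational number. Removing this hypothesis remains open. The target discounted-sum problem also remains open, since our constructions rely on nondeterminism throughout.

## References

- **[ABK22]** S. Almagor, U. Boker, O. Kupferman. What's decidable about weighted automata? *Information and Computation* 282, 2022.
- **[AFS08]** S. Akiyama, Ch. Frougny, J. Sakarovitch. Powers of rationals modulo 1 and rational base number systems. *Israel Journal of Mathematics* 168, 2008.
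- **[BH14]** U. Boker, T. A. Henzinger. Exact and approximate determinization of discounted-sum automata. *Logical Methods in Computer Science* 10(1), 2014.
- **[BH23]** U. Boker, G. Hefetz. On the comparison of discounted-sum automata with multiple discount factors. *FoSSaCS*, 2023.
- **[BHMS25]** U. Boker, T. A. Henzinger, N. Mazzocchi, N. E. Saraç. Safety and liveness of quantitative properties and automata. *Logical Methods in Computer Science* 21(2), 2025.
- **[BHO15]** U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. *LICS*, 2015.
- **[Bok26]** U. Boker. Discounted-sum automata – reductions between the universality problems. *EXPRESS/SOS*, EPTCS 458, pp. 56–75, 2026. arXiv:2612.01332.
- **[CDH10]** K. Chatterjee, L. Doyen, T. A. Henzinger. Quantitative languages. *ACM Transactions on Computational Logic* 11(4), 2010.
- **[FP18]** Ch. Frougny, E. Pelantová. Two applications of the spectrum of numbers. *Acta Mathematica Hungarica* 156, 2018.
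- **[Mah68]** K. Mahler. An unsolved problem on the powers of 3/2. *Journal of the Australian Mathematical Society* 8, 1968.
- **[Min67]** M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
- **[Rén57]** A. Rényi. Representations for real numbers and their ergodic properties. *Acta Mathematica Academiae Scientiarum Hungaricae* 8, 1957.
- **[Rot55]** K. F. Roth. Rational approximations to algebraic numbers. *Mathematika* 2, 1955.
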